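\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Hm}{\mathbb H}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\bX}{\mathbf X}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\renewcommand{\hat}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Near-Optimality of Spurious Principal Components\\ in High-Dimensional Functional Time Series}
\author{Claude}
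\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines how much of the true covariance structure is lost when principal component analysis is applied to the levels of a non-stationary high-dimensional or functional time series. It is known that the leading sample eigenvalues and factors can have spurious limits. We prove that the span of the first $k$ estimated loadings is nevertheless nearly optimal. For a series integrated of order $d>1/2$, the innovation variance that this span leaves unexplained is at most a constant multiple of the minimum over all $k$-dimensional subspaces. No condition on the dimension, the effective rank or the eigenvalue gaps is needed. For Gaussian innovations we find the best constant as $k\to\infty$. It is exactly $2d$, so ignoring a unit root costs at most a factor of two. For Gaussian data with an arbitrary common temporal covariance, we show that $k$ sample components compete with the best $r$-dimensional subspace up to the sharp finite-sample factor $(k-1)/(k-r-1)$.
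\end{abstract}

\section{Introduction}

Principal component analysis (PCA) is the usual first step in the study of a large panel or of a time series of curves. The observations are projected on a few estimated loadings, and modelling proceeds in that subspace. In mortality forecasting, among other fields, this is routinely done with the levels of strongly persistent data \citep{LeeCarter1992}.

\citet{OnatskiWang2021} showed how misleading the output can be. For a high-dimensional integrated series with no factor structure, the $j$-th estimated factor tends to a cosine and appears to explain a share $6/(\pi j)^2$ of the variance. Related findings were reported by \citet{Antognini2018} and by \citet{Moore2018}, who also examined out-of-sample variance by simulation. \citet{Nie2026} extended the theory to high-dimensional functional time series. They proved that the spurious limit appears whenever the effective rank of the innovation covariance diverges, which can happen with a single functional factor. They found the predicted pattern in mortality data and questioned the validity of PCA-based methods for such data.

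The available guarantees for PCA in levels avoid this situation. They require a finite-dimensional space of trends and a remainder of lower order of integration \citep{Bai2004,ChangKimPark2016,LiRobinsonShang2023,Ammon2026}. Other methods transform the data to stationarity first \citep{BaiNg2004,Hamilton2026}. The spurious limit theorems, in turn, concern a fixed number of components, in a regime where no subspace of fixed dimension explains a positive share of the innovation variance. These results leave open whether the method does its job: \emph{if a good $k$-dimensional approximation exists, does PCA in levels find one?}

The present paper shows that it does, and computes the worst-case loss. Let $L_k$ be the innovation variance outside the span of the first $k$ sample loadings, and let $\tau_k$ be the least value attainable by any $k$-dimensional subspace. For a Gaussian series integrated of order $d>1/2$, Theorem~\ref{thm:sharp} gives
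\[
\tau_k\le L_k\le(2d+o_p(1))\,\tau_k\qquad(k\to\infty,\ k/T\to0),
\]
uniformly over all covariance operators. The constant $2d$ is attained. Theorem~\ref{thm:finite} gives a bound of the same form in finite samples, for every $k$ up to a fixed fraction of $T$, and without Gaussianity. Theorem~\ref{thm:any} removes all assumptions on the form of the temporal covariance, at the price of extracting extra components.

For independent observations, oracle inequalities for this loss were obtained by \citet{ReissWahl2020} and \citet{MilbradtWahl2020}. Their arguments use concentration of the sample covariance around the population covariance, which fails for integrated data however long the sample. Our proof of Theorem~\ref{thm:finite} instead borrows from randomized low-rank approximation \citep{HMT2011}. Theorem~\ref{thm:sharp} starts from the Mar\v cenko--Pastur equations for separable covariances \citep[see][]{PaulSilverstein2009}. Its main new ingredients are a monotonicity property of these equations in $d$, and a determinant inequality that controls the loss when it is too small for the limiting spectral distribution to detect.

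The paper is arranged as follows. Section~\ref{sec:setup} gives the model, some examples and the loss. Section~\ref{sec:theory} contains the assumptions and results, and Section~\ref{sec:conc} concludes. All proofs are in the supplementary material.

We end with some notation. We write $\norm A$, $\norm A_2$, $A^+$ and $\sigma_j(A)$ for the operator norm, Hilbert--Schmidt norm, pseudo-inverse and $j$-th largest singular value of $A$. For self-adjoint operators, $\lambda_j(A)$ is the $j$-th largest eigenvalue and $\preceq$ is the usual order. The norm of a vector is $|x|$, and $\Cp$ is the open upper half-plane. The letter $K$ denotes constants that may change from line to line, and ``whp'' means with probability tending to one.

\section{Setup: Model and Loss}\label{sec:setup}

\subsection{A General Integrated Model}

Let $\Hm$ be a real separable Hilbert space. Fix $d>1/2$ and write $(1-x)^{-d}=\sum_{h\ge0}g_hx^h$. We observe
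\begin{equation}\label{eq:model}
X_t=X_0+\sum_{s=1}^tg_{t-s}\,\xi_s+\zeta_t,\qquad t=1,\dots,T.
\end{equation}
The innovations $\xi_s$ are independent and centred, with a common trace-class covariance
\[
C=\sum_ic_i\,e_i\otimes e_i,\qquad c_1\ge c_2\ge\dots>0,
\]
where the sum may be finite. For $d=1$ the middle term of \eqref{eq:model} is a random walk. The errors $\zeta_t$ may depend on each other and on the innovations in any way. We put $\sigma_\zeta^2=\max_{t\le T}\E|\zeta_t|^2$.

\subsection{Scope of the Model}

\begin{example}[Functional Factor Models]
Take $\Hm=L^2(\mathcal I)^p$, $d=1$ and $\xi_t=\Psi\epsilon_t$, where $\epsilon_t$ is a vector of functional factor innovations and $\Psi$ is a loading operator. This is the model of \citet{Nie2026}. The $c_i$ are the non-zero eigenvalues of their operator $C_\epsilon^{1/2}\Omega C_\epsilon^{1/2}$, and their effective rank is $\tr C/c_1$.
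\end{example}

\begin{example}[Integrated Idiosyncratic Terms]\label{ex:idio}
Take $\Hm=\mathbb R^p$ and $C=\Lambda\Lambda'+\Sigma$, with $\Lambda$ of size $p\times r$. The $r$ factors and all the idiosyncratic terms are then integrated. The consistency theory for PCA in levels excludes this case.
\end{example}

\begin{example}[Short-Run Dynamics]
Suppose $X_t-X_{t-1}=\sum_hA_h\epsilon_{t-h}$, with $\sum_hh\norm{A_h}<\infty$ and i.i.d.\ centred square-integrable $\epsilon_t$. The Beveridge--Nelson decomposition has the form \eqref{eq:model} with $d=1$, and $C$ is the long-run covariance of the differences.
\end{example}

\subsection{The Sample Principal Subspace}

Let $M=I_T-T^{-1}1_T1_T'$, and let $\Theta_d$ be the upper triangular matrix with entries $(\Theta_d)_{st}=g_{t-s}$. Regard $\Xi=(\xi_1,\dots,\xi_T)$ and $\zeta=(\zeta_1,\dots,\zeta_T)$ as operators from $\mathbb R^T$ to $\Hm$. The demeaned data are
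\[
\bX=\Xi\Gamma+\zeta M,\qquad\Gamma=\Theta_dM.
\]
Throughout, $C$ has rank at least $k$. Let $\hat P_k$ be the projection on $k$ leading eigenvectors of the sample covariance operator $T^{-1}\bX\bX^*$. It is computed without knowledge of $d$.

\begin{definition}[Reconstruction Error]
The loss of PCA in levels and the oracle loss are
\[
L_k=\tr\{C(I-\hat P_k)\},\qquad\tau_k=\min_P\tr\{C(I-P)\}=\sum_{j>k}c_j,
\]
where the minimum is over orthogonal projections of rank $k$.
\end{definition}

\begin{remark}
$L_k$ is the mean squared error of reconstructing a new innovation from its $k$ scores. For a random walk, $hL_k$ is the corresponding error for the future change $X_{T+h}-X_T$. It is a population quantity, and should not be confused with the residual shown in a scree plot.
\end{remark}

\section{Oracle Theory for Principal Components in Levels}\label{sec:theory}

\subsection{Assumptions}

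\begin{assumption}[Innovations]\label{as:inn}
$\xi_t=\Phi z_t$ for a Hilbert--Schmidt operator $\Phi:\ell^2\to\Hm$. The coordinates $z_{nt}$ are independent over $n$ and $t$, with mean zero, variance one and sub-Gaussian norm at most $K_0$.
\end{assumption}

\begin{assumption}[Growth and Error Size]\label{as:growth}
The order $d>1/2$ is fixed, $k\to\infty$, $k/T\to0$, $\tau_k>0$, and
\[
(k/T)^{2d-1}\sigma_\zeta^2=o\big(\max\{c_{k+1},\tau_k/k\}\big).
\]
The space $\Hm$, the operator $C$ and the errors may change with $k$.
\end{assumption}

\begin{remark}
Gaussian innovations satisfy Assumption~\ref{as:inn} for every $C$. The display in Assumption~\ref{as:growth} says that $\zeta$ does not interfere at the level of the $k$-th component. When $\zeta=0$, neither assumption restricts $C$ beyond $\tau_k>0$.
\end{remark}

\subsection{Oracle Inequalities}

Our main result is the following.

\begin{theorem}[Sharp Oracle Constant]\label{thm:sharp}
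Let the innovations be Gaussian and let Assumption~\ref{as:growth} hold.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$,
\[
\Pm\{L_k\le(2d+\varepsilon)\tau_k\}\to1 .
\]
\item[(ii)] If in addition $kc_{k+1}=O(\tau_k)$ and $kc_k/\tau_k\to\infty$, then $L_k/\tau_k\to2d$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}[Coexistence with Spurious Limits]
Part (i) holds along every sequence of covariances, so it is uniform in $C$. For an illustration let $d=1$, $\zeta=0$, and let $C$ have rank $2k$, with $c_1=\dots=c_k=k$ and $c_{k+1}=\dots=c_{2k}=1$. The effective rank is $k+1$. By \citet{Nie2026}, each fixed estimated factor tends to a cosine and has the spurious variance share. Yet the first $k$ loadings miss only a fraction $(2+o_p(1))/k$ of the true variance, where the oracle misses $1/(k+1)$.

If $k$ is much smaller than the effective rank, then $\tau_k/\tr C\to1$. PCA then captures almost nothing, and so does every other $k$-dimensional reduction. The error in that regime lies in reading the scree plot as a measure of fit.
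\end{remark}

For random walks observed over a long period, the constant $2$ needs only a second moment.

\begin{corollary}[General Random Walks]\label{cor}
For each $\varepsilon>0$ there is $k_0$, depending only on $\varepsilon$, with the following property. Let $d=1$, let the $\xi_t$ be i.i.d.\ with any fixed centred square-integrable law, and let $\sup_t\E|\zeta_t|^2<\infty$. Then for all $k\ge k_0$ with $\tau_k>0$,
\[
\limsup_{T\to\infty}\Pm\{L_k>(2+\varepsilon)\tau_k\}\le\varepsilon .
\]
\end{corollary}

With a larger constant, no limit is needed.

\begin{theorem}[Finite-Sample Oracle Inequality]\label{thm:finite}
Let Assumption~\ref{as:inn} hold and let $\delta\in(0,1)$. There is $K=K(d,K_0,\delta)$ such that for each $1\le k\le T/K$, with probability at least $1-\delta$,
\[
L_k\le K\big\{\tau_k+(k/T)^{2d-1}\sigma_\zeta^2\big\}.
\]
\end{theorem}

\begin{remark}
Suppose $(k/T)^{2d-1}\sigma_\zeta^2=o(\tr C)$ and $k/T\to0$. Since $L_k\ge\tau_k$, we obtain a necessary and sufficient condition: $L_k/\tr C\to0$ in probability if and only if $\tau_k/\tr C\to0$. For $d=1$ and fixed $k$, the condition on $\zeta$ is the one imposed by \citet{Nie2026}.
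\end{remark}

\subsection{Arbitrary Temporal Dependence}

The constant $2d$ is unbounded in $d$, so no comparison of $L_k$ with $\tau_k$ holds for all dynamics. A comparison with a smaller oracle does.

\begin{theorem}[Universal Oracle Inequality]\label{thm:any}
Let $\bX=\Xi\Gamma$, where $\Xi$ has independent $N(0,C)$ columns and $\Gamma$ is any matrix of rank at least $k$, deterministic or independent of $\Xi$. For $0\le r\le k-2$,
\[
\E L_k\le\frac{k-1}{k-r-1}\,\tau_r,\qquad
\E|(I-\hat P_k)e_i|^2\le\frac{\tau_r}{(k-r-1)c_i}\quad(i\le r).
\]
For each $k$ and $r$, the constant in the first inequality is the best possible.
\end{theorem}

\begin{remark}
The theorem covers long memory, local-to-unity, seasonal and explosive roots, and common stochastic volatility, provided that all coordinates share the same dynamics. If $\Gamma$ has rank exactly $k$, then $\hat P_k$ projects on $k$ independent Gaussian vectors, and the first inequality is the mean-square form of \citet[Theorem~10.5]{HMT2011}. The new point is that PCA retains this constant for every $\Gamma$.

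In Example~\ref{ex:idio} with strong factors, $c_r\ge p/K$ and $\tau_r\le Kp$. Each of $e_1,\dots,e_r$ then lies within mean squared distance $O(1/k)$ of the estimated subspace. Letting $k$ grow, however slowly, captures the true loading space.
\end{remark}

\section{Conclusion and Open Questions}\label{sec:conc}

Integration can make the individual sample factors and the scree plot spurious, but it does limited harm to the span of the loadings. Asymptotically, that span leaves at most $2d$ times the optimal amount of variance unexplained, whatever the covariance operator. This justifies PCA in levels as a method of dimension reduction. It does not justify interpreting the factors one at a time, nor does it argue against differencing when $d$ is known.

We have not obtained a rate in Theorem~\ref{thm:sharp}, and outside Corollary~\ref{cor} the sharp constant is proved only for Gaussian innovations. Non-negligible components with different orders of integration are not covered. These questions remain open.

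\newpage
\section*{Supplementary Material}
\appendix
\section{Proofs}

\subsection{Preliminary results}

We use three standard inequalities. In the first two, $Z$, $g$ and $h$ have independent standard normal entries.

\emph{Chevet's inequality and Gaussian concentration} \citep[see][]{Gordon1985,HMT2011}. The variable $\norm{AZD}$ has mean at most $\norm A_2\norm D+\norm A\norm D_2$ and variance at most $\norm A^2\norm D^2$.

\emph{Gordon's inequality}, in the form of \citet{TOH2015}. If $v,w$ range over compact sets and $f$ is continuous, then
\[
\Pm\Big\{\min_v\max_w[v'Zw+f(v,w)]<t\Big\}\le2\,\Pm\Big\{\min_v\max_w[\,|w|g'v+|v|h'w+f(v,w)]\le t\Big\}.
\]

\emph{The Hanson--Wright inequality} \citep{RV2013}. If $x$ has independent standardized coordinates of sub-Gaussian norm at most $K$, then for some $c=c(K)>0$,
\[
\Pm\big\{\big||Ax|^2-\norm A_2^2\big|>t\big\}\le2\exp\big(-c\norm A^{-2}\min\{t,\,t^2/\norm A_2^2\}\big).
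\]

The order of integration enters only through the next lemma.

\begin{lemma}\label{lem:sv}
Let $\sigma_j=\sigma_j(\Theta_dM)$. Then $\sigma_j(\pi j/T)^d\to1$ whenever $j\to\infty$ and $j/T\to0$. Moreover, for some $K=K(d)$, we have $\sigma_j\le K(T/j)^d$ for all $j$, and $\sigma_j\ge K^{-1}(T/j)^d$ for $j\le T/K$.
\end{lemma}

\begin{proof}
By interlacing we may drop $M$. Choose an integer $q$ with $\delta=d/q<1/2$. Let $U_0$ be the lower shift matrix, and let $U$ be $U_0$ with its $(1,T)$ entry changed to $-1$. Put $A_0=(I-U_0)^{-\delta}$ and $A=(I-U)^{-\delta}$. Then $A_0^q=\Theta_d'$. The matrix $U$ is orthogonal, and $A^q$ has singular values $|2\sin\{\pi(2l-1)/2T\}|^{-d}$, $l\le T$. These have the asserted behaviour.

We have $(1-x)^{-\delta}=\E(1-\rho x)^{-1}$ for $\rho\sim\mathrm{Beta}(\delta,1-\delta)$. Since $U^T=-I$ (the $T$-th power),
\[
(A_0-A)_{st}=f(T+s-t),\qquad f(u)=\E\frac{\rho^u}{1+\rho^T}.
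\]
Here $0\le f(u)\le Ku^{\delta-1}$ and $0\le f(u)-f(u+1)\le Ku^{\delta-2}$. So row $s$ has norm at most $Ks^{\delta-1/2}$ and differs from row $s+1$ by at most $Ks^{\delta-3/2}$. Delete the rows $s<T/j^2$. Split the others into $O(\sqrt j\log j)$ blocks on which $s$ varies by a factor of at most $1+j^{-1/2}$, and replace each row by the first in its block. For large $j$ the result has rank less than $j$, and the Hilbert--Schmidt error is at most $KT^\delta(j^{-2\delta}+j^{-1/2})$. Hence $\sigma_j(A_0-A)\le\varepsilon_j(T/j)^\delta$, for a sequence $\varepsilon_j\to0$ that does not depend on $T$.

Now $A_0^q-A^q=\sum_{i<q}A_0^i(A_0-A)A^{q-1-i}$. The singular value inequalities for sums and products give $\sigma_j(A_0^q-A^q)\le\varepsilon_j'(T/j)^d$ with $\varepsilon'_j\to0$. Weyl's inequality yields the limit and the upper bound. The lower bound follows from the limit and the monotonicity of $\sigma_j$.
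\end{proof}

Lemmas~\ref{lem:res}--\ref{lem:edge} concern a normalized Gaussian model. Fix $\alpha=1+a>1$ and put $\beta=(\alpha/\pi)\sin(\pi/\alpha)$. In the basis $(e_i)$, let
\[
Y=k^{-1/2}C^{1/2}ZB^{1/2},\qquad W=YY^*,\qquad S=Y^*Y,
\]
where $B=\mathrm{diag}(b_1\ge b_2\ge\dots)$ is a finite matrix. We assume that, as $k\to\infty$,
\begin{equation}\label{eq:norm}
c_{k+1}\le1,\quad\omega_k:=\frac1k\sum_i\frac{c_i}{1+c_i}\delta_{c_i}\to\omega,\quad b_j\le K(k/j)^\alpha,\quad b_{\lceil xk\rceil}\to(\beta/x)^\alpha\ \ (x>0).
\end{equation}
The convergence of $\omega_k$ is weak convergence on the compact space $[0,\infty]$, and $\omega$ is finite and non-zero. In particular $\tau_k=O(k)$. By dominated convergence and the choice of $\beta$,
\begin{equation}\label{eq:dfB}
\frac1k\sum_j\frac{b_jm}{1+b_jm}\to m^{1/\alpha}\qquad\text{locally uniformly in }m>0.
\end{equation}
Define
\[
n(\kappa)=\int_{[0,\infty]}\frac{1+c}{c+\kappa}\,\omega(dc).
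\]
A function of this form is called a Stieltjes function. Pointwise limits of Stieltjes functions on $(0,\infty)$ are Stieltjes, and such convergence is equivalent to weak convergence of the measures. By passing to subsequences, the same is true of convergence in probability. A non-zero Stieltjes function $f$ satisfies $-\arg z\le\arg f(z)\le0$ on $\Cp$.

The map $\kappa\mapsto\kappa\,n(\kappa)^{-a}$ is an increasing bijection of $(0,\infty)$. So for $z>0$ there are unique positive $\kappa=\kappa_a(z)$ and $N=N_a(z)$ with
\begin{equation}\label{eq:fp}
N=n(\kappa),\qquad\kappa=zN^a .
\end{equation}
These are the separable Mar\v cenko--Pastur equations for our $B$. They describe free multiplicative convolution with a positive free stable law \citep{BercoviciPata1999}. We include a derivation because both $B$ and $C$ may be unbounded as $k\to\infty$.

\begin{lemma}\label{lem:res}
Assume \eqref{eq:norm} and fix $z>0$. Put $R=C^{1/2}(W+z)^{-1}C^{1/2}$, $\tilde R=B^{1/2}(S+z)^{-1}B^{1/2}$, $m=k^{-1}\tr R$ and $\tilde m=k^{-1}\tr\tilde R$. Then:
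\begin{enumerate}
\item[(i)] $\norm R$, $\norm{\tilde R}$, $m$ and $\tilde m$ are at most $K$ whp;
\item[(ii)] $k^{-1}\tr W(W+z)^{-1}\to N$, $m\to N^\alpha$ and $\tilde m\to1/\kappa$ in probability;
\item[(iii)] $\lambda_{k+1}(W)\le K$ whp, and $\sum_{j>k}\lambda_j(W)=O_p(\tau_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0\preceq U\preceq I$ have finite rank and trace of exact order $k$. Let $V=\mathrm{diag}(v_1\ge v_2\ge\dots)\succeq0$ satisfy $v_{r+1}\le K$ and $\sum_{j>r}v_j\le Kk$ for some $r\le\tr U/4$. We claim that whp
\begin{equation}\label{eq:apriori}
V\preceq K\big(k^{-1}V^{1/2}Z'UZV^{1/2}+I\big).
\end{equation}
Split the columns of $Z$ at $r$. Gordon's inequality gives $\sigma_r(U^{1/2}Z_{\le r})\ge\sqrt{\tr U}/3$ whp. Chevet's gives $\norm{U^{1/2}Z_{>r}V_{>r}^{1/2}}\le K\sqrt k$ whp. For $v=V^{1/2}x$ we thus have $|v_{>r}|\le K|x|$ and $|v_{\le r}|\le K(k^{-1/2}|U^{1/2}Zv|+|x|)$. This proves \eqref{eq:apriori}.

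Apply \eqref{eq:apriori} with $V=B$, with $r$ a small multiple of $k$, and with $U$ a finite truncation of the odd-indexed part of $\min(C,I)$. Apply it again with the even-indexed part. Deleting row $i$ of $Y$ leaves one of these halves intact. Hence on a single event $\mathcal E$ of probability tending to one, $\tilde R$ and all its leave-one-row-out versions $\tilde R_{-i}$ have norm at most $K$. For $R$ and its leave-one-column-out versions, transpose $Z$ and take $V=C$ and $r=k$. Let $U$ project on the odd, or the even, indices up to $8k$, and note that $b_{8k}\ge1/K$.

With $w_i=c_i/(1+c_i)$ we now have $R_{ii}\le\min(K,c_i/z)\le Kw_i$, so $m\le K$. In the same way, the norm bounds imply that $\tilde R$ and $\tilde R_{-i}$ have trace at most $Kk$.

(ii) Let $Z_i'$ be row $i$ of $Z$ and let $q_i=k^{-1}Z_i'\tilde R_{-i}Z_i$. By the Sherman--Morrison formula,
\[
zR_{ii}=\frac{c_i}{1+c_iq_i},\qquad N_k:=\frac1k\tr W(W+z)^{-1}=\frac1k\sum_i\frac{c_iq_i}{1+c_iq_i}.
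\]
On $\{\norm{\tilde R_{-i}}\le K\}$, the variance of $q_i$ given the other rows is at most $K/k$. Also $\tilde R_{-i}-\tilde R$ has rank at most one and lies between $0$ and $\tilde R_{-i}$. Hence $\E(|q_i-\tilde m|1_{\mathcal E})\le Kk^{-1/2}$, and $k^{-1}\sum_iw_i|q_i-\tilde m|=o_p(1)$. Replacing $q_i$ by $\tilde m$ changes the $i$-th term of $N_k$ by at most $zR_{ii}|q_i-\tilde m|$. The same argument applies to the columns. With \eqref{eq:dfB} we get
\[
N_k=zm\tilde m+o_p(1)=\int\frac{1+c}{c+1/\tilde m}\,\omega_k(dc)+o_p(1)=m^{1/\alpha}+o_p(1).
\]
Since $zR_{ii}\ge w_i/(1+q_i)$, the variable $m$ is bounded away from zero whp, and likewise $\tilde m$. Every limit point of $(N_k,1/\tilde m)$ therefore solves \eqref{eq:fp}.

(iii) Let $Y_1$ be the first $k$ rows of $Y$ and $Y_2$ the rest. Let $\Pi$ project on $\ker Y_1$, which does not depend on $c_1,\dots,c_k$. Then $B^{1/2}\Pi B^{1/2}$ is dominated by the matrix $\tilde R$ of the model with $C=I_k$ and $z=1$. By (i) it has norm at most $K$ and trace at most $Kk$ whp. Condition on $Y_1$. Chevet's inequality gives $\norm{Y_2\Pi}\le K$ whp, and the conditional mean of $\norm{Y_2\Pi}_2^2$ is at most $K\tau_k$. Since $Y_1\Pi=0$ and $Y(I-\Pi)$ has rank at most $k$, the claims follow.
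\end{proof}

\begin{lemma}\label{lem:an}
Assume \eqref{eq:norm}. The functions $N$, $N^\alpha$ and $1/\kappa$ are Stieltjes. The function $\kappa$ maps $\Cp$ into itself, \eqref{eq:fp} holds there with principal powers, and $\kappa_a(z)$ is continuously differentiable in $(a,z)\in[0,\infty)\times\Cp$. Moreover
\[
N(z)=\int_{(0,\infty]}\frac{x}{x+z}\,\mu(dx),\qquad N(z)^\alpha=\omega\{\infty\}^\alpha+\int_{[0,\infty)}\frac{\nu(dx)}{x+z},
\]
where $\mu$ has total mass $n(0+)$, has no atoms in $(0,\infty)$, and satisfies $\mu\{\infty\}=\omega\{\infty\}$.
\end{lemma}

\begin{proof}
The three functions are limits of Stieltjes functions by Lemma~\ref{lem:res}. This holds for every $a>0$, since a matrix $B$ satisfying \eqref{eq:norm} exists for every $\alpha>1$. As $\alpha\arg N\ge-\arg z$, the argument of $\kappa=zN^a$ lies in $[\alpha^{-1}\arg z,\arg z]$. Thus \eqref{eq:fp} continues to $\Cp$, and
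\begin{equation}\label{eq:log}
\log z=\log\kappa-a\log n(\kappa).
\end{equation}
For $z>0$, $N_a(z)$ is continuous in $a\ge0$. Vitali's theorem gives joint continuity on $\Cp$. Differentiating \eqref{eq:log} in $z$ shows that the $\kappa$-derivative of its right side is non-zero, so the implicit function theorem applies. Since $N^\alpha$ is Stieltjes, $|N(-x+i\epsilon)|=O(\epsilon^{-1/\alpha})$ for each $x\ge0$. This excludes atoms in $[0,\infty)$ from the measure of $N$. Finally, $N(0+)=n(0+)$ and $N(\infty)=n(\infty)$.
\end{proof}

Thus $\mu$ is the limit of $k^{-1}$ times the counting measure of the positive eigenvalues of $W$. The measure $\nu$ is the corresponding limit when each eigenvector $u$, including those in the kernel, has weight $\langle u,Cu\rangle$. For $a\ge0$ and $z\in\Cp$, put
\[
\sK_a(z)=\frac1\pi\im\int_1^zN_a(w)\frac{dw}w,\qquad\sL_a(z)=\frac1\pi\im\int_1^zN_a(w)^{1+a}\,dw .
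\]
Let $a>0$, and let $\lambda>0$ not be an atom of $\nu$. Stieltjes inversion gives
\begin{equation}\label{eq:inv}
\sK_a(\lambda e^{i\theta})\to\mu(\lambda,\infty],\qquad\sL_a(\lambda e^{i\theta})\to\nu[0,\lambda]\qquad(\theta\uparrow\pi).
\end{equation}
So $\sK_a$ is a smoothed count of the retained components and $\sL_a$ is a smoothed loss. The case $a=0$ describes the oracle. The next lemma is the source of the constant $2d$.

\begin{lemma}\label{lem:mono}
Suppose $n$ is not constant. For all $a,\lambda>0$ and $\theta\in(0,\pi)$ there is $t>0$ with
\[
\sK_0(te^{i\theta})=\sK_a(\lambda e^{i\theta}),\qquad\sL_a(\lambda e^{i\theta})\le(1+a)\,\sL_0(te^{i\theta}).
\]
\end{lemma}

\begin{proof}
The derivative of $\sK_a(\lambda e^{i\theta})$ in $\log\lambda$ is $\pi^{-1}\im N_a<0$. Its limits at $\lambda=0$ and $\lambda=\infty$ are $\theta n(0+)/\pi$ and $\theta n(\infty)/\pi$, which do not depend on $a\ge0$. We may therefore vary $a$ down to zero and move $z$ smoothly along the ray $\arg z=\theta$ so that $\sK=\sK_a(z)$ stays constant. We show that $\sL/\alpha$ is non-increasing in $a$ along this path, where $\sL=\sL_a(z)$ and $\alpha=1+a$.

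By \eqref{eq:log}, $N\,dz/z=n\,d\kappa/\kappa-a\,dn$. Multiplying by $\kappa=zN^a$ gives $N^\alpha dz=\alpha n\,d\kappa-a\,d(\kappa n)$. Hence
\[
\pi\sK=\im\int_1^\kappa n(w)\frac{dw}w-a\im n,\qquad\pi\sL=\alpha\im\int_1^\kappa n(w)\,dw-a\im(\kappa n).
\]
Write $\kappa=|\kappa|e^{i\phi}$ and $n=|n|e^{-i\psi}$. Then $0<\psi\le\phi$ and $\phi+a\psi=\theta$. Let a dot denote $d/da$ along the path, and put $v=\dot\kappa/\kappa-a\dot n/n-1$. Constancy of $\theta$ gives $\im v=-\psi$. Constancy of $\sK$ gives $\im(nv)=0$. Together these imply $nv=-|n|\psi/\sin\psi$. Next,
\[
\pi\dot\sL=\im\int_1^\kappa n(w)\,dw+\im(\kappa nv),
\]
and therefore
\[
\pi(\alpha\dot\sL-\sL)=|\kappa n|\Big\{a\sin(\phi-\psi)-\alpha\frac{\psi}{\sin\psi}\sin\phi\Big\}.
\]
The function $\sin x/x$ decreases on $(0,\pi]$, and $\pi-\phi\ge a\psi$. Hence
\[
a\sin(\phi-\psi)=a\sin(\pi-\phi+\psi)\le a\,\frac{\pi-\phi+\psi}{\pi-\phi}\sin\phi\le\alpha\sin\phi .
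\]
Since $\psi\ge\sin\psi$, we conclude that $\alpha\dot\sL\le\sL$.
\end{proof}

Lemma~\ref{lem:mono} will control the loss up to an error $o_p(k)$. When $\tau_k=o(k)$ a finer tool is needed. Put $F(W)=\prod_{l\le k}\lambda_l(W)$, and let $W_1=Y_1Y_1'$ be the leading $k\times k$ block of $W$.

\begin{lemma}\label{lem:edge}
Assume \eqref{eq:norm}, with $c_{k+1}=c^*>0$ fixed and $\tau_k=o(k)$. For $0<c\le c^*$ put
\[
\chi(c)=\sup_{0<y<c}y\,n(-y)^{-a}.
\]
Then $\lambda_k(W_1)\ge\chi(c^*)-o_p(1)$, and
\[
H(W):=\log\frac{F(W)}{\det W_1}=\sum_{j>k}\log\frac{c_j}{\chi(c_j)}+o_p(\tau_k).
\]
\end{lemma}

\begin{proof}
Here $n(\kappa)=\int c(c+\kappa)^{-1}\rho(dc)$ for a probability measure $\rho$ on $[c^*,\infty]$. So $n$ is analytic and positive on $(-c^*,\infty)$, with $n(0)=1$. Lemma~\ref{lem:res} applies to $Y$ and to $Y_1$ with the same limits, and $\mu$ is a probability measure. Let $e\le\infty$ be the left endpoint of its support. Then $\lambda_{k+1}(W)\le x$ whp for every $x>e$.

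\emph{Step 1: the smallest eigenvalue of $W_1$.} Let $C_1=\mathrm{diag}(c_1,\dots,c_k)$ and let $Z_1$ be the first $k$ rows of $Z$. Fix $0<y<c^*$, $0<\gamma<n(-y)^{-\alpha}$ and $0<x<y\gamma n(-y)$. We show that whp
\[
|B^{1/2}Z_1'v|\ge(kx\,v'C_1^{-1}v)^{1/2}\quad\text{for all unit vectors }v,
\]
which says that $\lambda_k(W_1)\ge x$. The left side is the maximum of $v'Z_1w$ over the ellipsoid $\{B^{1/2}u:|u|\le1\}$. By Gordon's inequality, it suffices to prove the strict inequality with the left side replaced by
\[
\max_w\,(h'w-|w||g'v|)=\min_{|u|\le|g'v|}|B^{1/2}(h-u)|.
\]
The equality is the minimax theorem. Minimizing $|B^{1/2}(h-u)|^2+\gamma|u|^2$ over all $u$ shows that the square of this quantity, divided by $k$, is at least
\[
A_k-\frac\gamma k(g'v)^2,\qquad A_k=\frac1k\sum_j\frac{\gamma b_jh_j^2}{b_j+\gamma}.
\]
By the Cauchy--Schwarz inequality,
\[
\frac\gamma k(g'v)^2\le A_k'\,(1-y\,v'C_1^{-1}v),\qquad A'_k=\frac\gamma k\,g'(I-yC_1^{-1})^{-1}g .
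\]
In probability, $A_k\to\gamma^{1-1/\alpha}$ and $A'_k\to\gamma n(-y)<\gamma^{1-1/\alpha}$. So whp the lower bound exceeds $x\,v'C_1^{-1}v$ for all $v$. Letting $\gamma\uparrow n(-y)^{-\alpha}$ and optimizing over $y$ proves the first claim. In particular $\chi(c^*)\le e$.

\emph{Step 2: the spectral shift.} Let $\eta(x)\ge0$ be the number of eigenvalues of $W$ above $x$ minus the number for $W_1$. With $S_1=Y_1'Y_1$ and $z>0$,
\[
\int_0^\infty\frac{\eta(x)\,dx}{x+z}=\log\frac{\det(S+z)}{\det(S_1+z)}=\log\det(I+G),\qquad G=Y_2(S_1+z)^{-1}Y_2^*.
\]
Given $Y_1$, the mean of $G$ is $G_0=\tilde m_1\,\mathrm{diag}(c_j)_{j>k}$, where $\tilde m_1$ is the variable $\tilde m$ for $Y_1$. On the event in Lemma~\ref{lem:res}(i) for $Y_1$, the conditional mean of $\norm{G-G_0}_2^2$ is at most $K\tau_k^2/k$. On the same event, the conditional variance of $\tr\{(I+G_0)^{-1}(G-G_0)\}$ is at most $K\tau_k/k$. This trace is the linear term in the Taylor expansion of $\log\det(I+G)$ at $G_0$. As $G,G_0\succeq0$, the remainder is at most $\norm{G-G_0}_2^2/2$ in absolute value. Both are $o_p(\tau_k)$.

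Pass to a subsequence on which $\tau_k^{-1}\sum_{j>k}c_j\delta_{c_j}$ converges to a measure $\varpi$ on $[0,c^*]$. We obtain, in probability,
\begin{equation}\label{eq:shift}
\frac1{\tau_k}\int_0^\infty\frac{\eta(x)\,dx}{x+z}\to\int f_c(z)\,\varpi(dc),\qquad f_c=\frac1c\log\Big(1+\frac c\kappa\Big),\quad f_0=\frac1\kappa .
\end{equation}
Each $f_c$ is Stieltjes and vanishes at infinity, so $f_c(z)=\int(x+z)^{-1}\varsigma_c(dx)$ for some measure $\varsigma_c$. For $c>0$, $\varsigma_c$ has the bounded density $-(\pi c)^{-1}\arg\{1+c/\kappa(-x+i0)\}$. The measure $\varsigma_0$ has no atom at any $x>0$. Otherwise $\kappa(-x+i\epsilon)\to0$, and then $-x+i\epsilon=\kappa\,n(\kappa)^{-a}\to0$. Since $c\mapsto f_c(z)$ is continuous, the function
\[
h_\lambda(c)=\int_\lambda^\infty x^{-1}\varsigma_c(dx)
\]
is jointly continuous on $(0,\infty)\times[0,c^*]$. By \eqref{eq:shift}, for each $\lambda>0$,
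\begin{equation}\label{eq:shift2}
\frac1{\tau_k}\int_\lambda^\infty\eta(x)\frac{dx}x\to\int h_\lambda\,d\varpi\quad\text{in probability.}
\end{equation}

\emph{Step 3: evaluation.} On $(0,e)$ the function $y(x)=-\kappa(-x)=xN(-x)^a$ increases continuously from zero. While $y(x)<c^*$, equation \eqref{eq:fp} gives $x=y\,n(-y)^{-a}$ at $y=y(x)$. Let $0<c\le c^*$. If $y(x)<c$, then $x\le\chi(c)$. If $y(x)\ge c$, then every $y<c$ is attained before $x$, so $\chi(c)\le x$. Hence on $(0,e)$ the density of $\varsigma_c$ is $c^{-1}1_{(0,\chi(c))}$. Since $\kappa(z)/z\to1$ as $z\downarrow0$, every finite $\lambda\in[\chi(c^*),e]$ satisfies
\[
c\,h_\lambda(c)=\lim_{z\downarrow0}\Big\{\log\Big(1+\frac c{\kappa(z)}\Big)-\log\Big(1+\frac{\chi(c)}z\Big)\Big\}=\log\frac c{\chi(c)}.
\]
Finally, $H(W)=\sum_{l\le k}\int_{\lambda_l(W_1)}^{\lambda_l(W)}dx/x$, so
\[
\int_{\lambda_{k+1}(W)}^\infty\eta(x)\frac{dx}x\le H(W)\le\int_{\lambda_k(W_1)}^\infty\eta(x)\frac{dx}x .
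\]
For the upper bound use \eqref{eq:shift2} with $\lambda\uparrow\chi(c^*)$, and for the lower bound use it with $\lambda\downarrow e$. If $e=\infty$, then $n\equiv1$ and $\chi(c)=c$, and the lower bound is just $H(W)\ge0$. Every subsequence has a further subsequence of the kind used above, so the lemma follows.
\end{proof}

The last lemma rules out ties.

\begin{lemma}\label{lem:simple}
Let $x_j$ be independent $N(0,C)$ vectors and let $b_j\ge0$ be summable. Almost surely, the positive eigenvalues of $\sum_jb_j\,x_j\otimes x_j$ are simple.
\end{lemma}

\begin{proof}
Discard the terms with $b_j=0$ and put $A_q=\sum_{j\ge q}b_j\,x_j\otimes x_j$. Almost surely, $x_q$ is not orthogonal to any eigenspace of $A_{q+1}$ with positive eigenvalue. A multiple eigenvalue $\lambda>0$ of $A_q$ has an eigenvector orthogonal to $x_q$, so it is an eigenvalue of $A_{q+1}$. Choose $w$ with $A_{q+1}w=\lambda w$ and $\langle w,x_q\rangle\ne0$. Pairing $A_qu=\lambda u$ with $w$ gives $u\perp x_q$, so $\lambda$ is also multiple for $A_{q+1}$. By induction it is an eigenvalue of all later $A_q$. This is impossible because $\norm{A_q}\to0$.
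\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\alpha=2d$ and rescale so that $\max(c_{k+1},\tau_k/k)=1$. Then $k\le\sum_i\min(c_i,1)\le2k$. It suffices to argue along subsequences, so we assume that $\omega_k\to\omega$ and $\tau_k/k\to\bar\tau\in[0,1]$. By Lemma~\ref{lem:sv}, condition \eqref{eq:norm} holds with $b_j=(\pi\beta k/T)^\alpha\sigma_j^2$.

Multiplying $\bX$ by a scalar, and on the right by an orthogonal matrix, does not change $\hat P_k$. We may therefore replace $\bX$ by $\hat Y=Y+\Delta$, where
\[
\E\norm\Delta_2^2\le K(k/T)^{\alpha-1}\sigma_\zeta^2\to0 .
\]
Write $\hat W=\hat Y\hat Y^*$ and $\hat Q=I-\hat P_k$.

\medskip
\emph{Case 1: $\bar\tau>0$.} For fixed $z>0$, the operator $\hat W+z$ lies between $(1\pm o_p(1))(W+z)$. The singular values of $\hat Y$ and $Y$ differ by $o_p(1)$ in $\ell^2$. So the first two limits in Lemma~\ref{lem:res}(ii) hold for $\hat W$. Let $\lambda>0$ not be an atom of $\nu$. Then, in probability,
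\begin{equation}\label{eq:lim}
\frac1k\#\{j:\lambda_j(\hat W)>\lambda\}\to\mu(\lambda,\infty],\qquad\frac1k\tr\{C\,1_{[0,\lambda]}(\hat W)\}\to\nu[0,\lambda].
\end{equation}
The trace here is at least $L_k$ if $\lambda\ge\lambda_{k+1}(\hat W)$, and at most $L_k$ if $\lambda<\lambda_k(\hat W)$. For $t>0$ we also have
\begin{equation}\label{eq:I}
I(t):=\int\frac{1+c}c\min(c,t)\,\omega(dc)=\lim\frac1k\sum_i\min(c_i,t)\le t+\bar\tau .
\end{equation}
Integrands are extended to $c=0$ and $c=\infty$ by continuity. The bound persists at $t=0$ if we set $I(0)=I(0+)=\omega\{0\}$. Since $c_{k+1}\le1$, we have $\omega\{\infty\}\le1$.

Suppose first that $\omega\{\infty\}=1$. Then $N\to1$ and $\kappa/z\to1$ as $z\to\infty$. Hence
\begin{equation}\label{eq:total}
\nu[0,\infty)=\lim_{z\to\infty}z(N^\alpha-1)=\alpha\int_{[0,\infty)}(1+c)\,\omega(dc)=\alpha\lim_{t\to\infty}\{I(t)-t\}\le\alpha\bar\tau .
\end{equation}
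As $\lambda_{k+1}(\hat W)\le K$ whp, (i) follows from \eqref{eq:lim}.

Under the conditions of (ii), $\bar\tau>0$ and $c_k\to\infty$. So $\omega\{\infty\}=1$ and equality holds in \eqref{eq:total}. Moreover, $k\lambda_k(W)$ is at least $c_kb_{4k}$ times the squared least singular value of a $k\times4k$ standard Gaussian matrix. Thus $\lambda_k(\hat W)\to\infty$ in probability, and \eqref{eq:lim} gives the matching lower bound. This proves (ii).

Suppose next that $\omega\{\infty\}<1$. If $t_0>0$ is not an atom of $\omega$, then
\[
\sK_0(t_0e^{i\theta})\to x_0:=\int_{(t_0,\infty]}\frac{1+c}c\,\omega(dc)\qquad(\theta\uparrow\pi).
\]
Fix such a $t_0$ with $x_0<1$. The measure $\mu$ has mass $n(0+)\ge I(1)\ge1$ and no finite atoms. We can therefore choose $\lambda$, not an atom of $\nu$, so that $x=\mu(\lambda,\infty]$ lies in $(x_0,1)$ and is as close to one as we wish. By \eqref{eq:lim}, $L_k/k\le\nu[0,\lambda]+o_p(1)$.

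The function $n$ is not constant, because $\omega[0,1]\ge\bar\tau/2$. Let $t_\theta$ be given by Lemma~\ref{lem:mono}. By \eqref{eq:inv}, $\sK_0(t_\theta e^{i\theta})\to x>x_0$. Since $\sK_0$ decreases along rays, $t_\theta\le t_0$ for $\theta$ near $\pi$. Take a sequence $\theta\uparrow\pi$ with $t_\theta\to t\in[0,t_0]$. With $\vartheta=\arg(c+t_\theta e^{i\theta})$,
\[
\sL_0(t_\theta e^{i\theta})+t_\theta\,\sK_0(t_\theta e^{i\theta})=\int\frac{1+c}c\cdot\frac{c\vartheta+t_\theta(\theta-\vartheta)}\pi\,\omega(dc).
\]
We have $\vartheta\le\pi\min(1,t_\theta/c)$ and $\theta-\vartheta\le\pi\min(1,c/t_\theta)$. So the integrand is bounded, and the integral tends to $I(t)$. Lemma~\ref{lem:mono}, \eqref{eq:inv} and \eqref{eq:I} now give
\[
\nu[0,\lambda]\le\alpha\{I(t)-tx\}\le\alpha\{\bar\tau+t_0(1-x)\}.
\]
Letting $x\uparrow1$ completes Case 1.

\medskip
\emph{Case 2: $\bar\tau=0$.} Now $c_{k+1}=1\le\tau_k=o(k)$ for large $k$. We first remove $\Delta$. Let the columns of $V$ be the $k$ leading right singular vectors of $\hat Y$, so that $\hat Q\hat YV=0$. Let $U$ be an orthonormal basis of the range of $YV$, and put $Q=I-UU^*$. By Lemmas~\ref{lem:res} and~\ref{lem:edge}, whp
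\[
\sigma_k(YV)\ge1/K,\qquad\norm{Y(I-VV')}\le K,\qquad C\preceq K(W+I).
\]
Since $(\hat Q-Q)YV=-\hat Q\Delta V$, the first bound gives $\norm{\hat Q-Q}_2=\sqrt2\norm{\hat QU}_2=o_p(1)$. The second then gives $\norm{(\hat Q-Q)Y}_2=o_p(1)$ and $\norm{QY}\le K$. With the third we obtain
\begin{equation}\label{eq:pert}
L_k^{1/2}\le(\tr QCQ)^{1/2}+o_p(1),\qquad\norm{QCQ}\le K\ \text{ whp}.
\end{equation}
Put $\mathcal T=\sum_{j>k}\lambda_j(W)=O_p(\tau_k)$. The differences $\lambda_l(W)-\lambda_l(V'SV)$, $l\le k$, are non-negative. Their sum is
\[
\norm{Y(I-VV')}_2^2-\mathcal T\le(\mathcal T^{1/2}+2\norm\Delta_2)^2-\mathcal T=o_p(\tau_k).
\]
As $\lambda_k(V'SV)\ge1/K$ whp, it follows that $\log\det V'SV=\log F(W)+o_p(\tau_k)$.

Fix $s>0$ and let $D=(I+sC)^{-1/2}$. By interlacing and Jacobi's identity for complementary minors,
\[
F(DWD)\ge\det(V'Y^*D^2YV)=\det(V'SV)\det(U^*D^2U)=\det(V'SV)\,\frac{\det(I+sQCQ)}{\det(I+sC)}.
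\]
The leading block of $DWD$ has determinant $\det W_1/\prod_{i\le k}(1+sc_i)$. Therefore
\begin{equation}\label{eq:det}
\log\det(I+sQCQ)\le\sum_{j>k}\log(1+sc_j)+H(DWD)-H(W)+o_p(\tau_k).
\end{equation}
The matrix $DY$ is the normalized model with each $c$ replaced by $c^s=c/(1+sc)$, and Lemma~\ref{lem:edge} applies to it. Denote its functions by $n_s$ and $\chi_s$. The identity
\[
\frac{c^s}{c^s-y^s}=(1+sy)\,\frac c{c-y}
\]
gives $n_s(-y^s)=(1+sy)\,n(-y)$. Hence
\[
\chi_s(c^s)=\sup_{0<y<c}(1+sy)^{-\alpha}\,y\,n(-y)^{-a}\ge(1+sc)^{-\alpha}\chi(c).
\]
Applying Lemma~\ref{lem:edge} to both terms $H$ in \eqref{eq:det}, we find
\[
\log\det(I+sQCQ)\le\sum_{j>k}\log\frac{\chi(c_j)}{\chi_s(c_j^s)}+o_p(\tau_k)\le\alpha s\tau_k+o_p(\tau_k).
\]
By \eqref{eq:pert}, the left side is whp at least $s\tr(QCQ)/(1+sK)$, where $K$ does not depend on $s$. So $L_k\le\{\alpha(1+sK)+o_p(1)\}\tau_k$. Letting $s\downarrow0$ finishes the proof.
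\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use Donsker's theorem for square-integrable i.i.d.\ variables in a Hilbert space \citep{Kuelbs1973}. With the cosine expansion of demeaned Brownian motion, it shows that $T^{-2}\bX\bX^*$ converges in law to $\sum_j(\pi j)^{-2}x_j\otimes x_j$, where the $x_j$ are independent $N(0,C)$. By Lemma~\ref{lem:simple} and continuous mapping, $L_k$ converges in law to a variable $L_k^\infty$ whose law depends only on $k$ and $C$.

Suppose that $\Pm\{L_k^\infty>(2+\varepsilon/2)\tau_k\}>\varepsilon$ along some sequence of covariances with $k\to\infty$. Taking Gaussian innovations, $\zeta=0$ and $T$ growing fast enough would contradict Theorem~\ref{thm:sharp}. So this probability is at most $\varepsilon$ for all $k\ge k_0(\varepsilon)$ and all $C$. The portmanteau theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
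Let $\Lambda=(c_1^{1/2}e_1,\dots,c_k^{1/2}e_k)$ and write $\Xi=\Lambda Z_1+\Xi_2$, where the columns of $\Xi_2$ are orthogonal to $e_1,\dots,e_k$. The entries of $Z_1$ are $\langle f_i,z_t\rangle$, with $f_i=c_i^{-1/2}\Phi^*e_i$ orthonormal. For deterministic $A$ we have $\E\norm{\Xi_2A}_2^2=\tau_k\norm A_2^2$. With $\hat Q=I-\hat P_k$,
\[
L_k\le\norm{\hat Q\Lambda}_2^2+\tau_k .
\]

Let $V_j$ hold the first $j$ left singular vectors of $\Gamma$. For a large integer $K_1$, put $m=K_1k$, $r=\lfloor k/K_1\rfloor$, $\Gamma_r=(I-V_rV_r')\Gamma$ and $b=(T/k)^{2d}$. If $k\le T/K$, then Lemma~\ref{lem:sv} and $2d>1$ give
\[
\sigma_m^2\ge b/K,\qquad\norm{\Gamma_r}_2^2+m\norm{\Gamma_r}^2\le Kkb .
\]
For a unit vector $u$, the vector $Z_1'u$ has independent standardized sub-Gaussian coordinates. So does $\sum_t(V_ru)_tz_t$, whose inner products with the $f_i$ form $Z_1V_ru$. Apply the Hanson--Wright inequality on $1/4$-nets of the unit spheres of $\mathbb R^k$ and $\mathbb R^r$. Outside an event of probability at most $4\cdot9^ke^{-cm}+2\cdot9^re^{-ck}1_{r\ge1}$,
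\[
\sigma_k^2(Z_1V_m)\ge m/2,\qquad\norm{Z_1\Gamma_r}^2\le Kkb,\qquad\sigma_r^2(Z_1V_r)\ge k/2 .
\]
Terms involving $V_r$ are absent if $r=0$. Choose $K_1$ so that the exceptional probability is at most $\delta/2$, and work outside that event.

Let $\Pi$ project on $\ker Z_1\Gamma$. Then $V_r'\Gamma\Pi=-(Z_1V_r)^+Z_1\Gamma_r\Pi$, which has norm at most $K\sqrt b$. Since $I-\Pi$ has rank at most $k$, the optimality of PCA within the sample gives
\[
\norm{\hat Q\bX}_2\le\norm{\bX\Pi}_2\le\norm{\Xi_2\Gamma_r}_2+K\sqrt b\,\norm{\Xi_2V_r}_2+\norm\zeta_2 .
\]
The matrix $J=\Gamma^+V_m(Z_1V_m)^+$ satisfies $Z_1\Gamma J=I_k$ and $\norm J^2\le K/(kb)$. Thus
\[
\Lambda=\bX J-\Xi_2V_m(Z_1V_m)^+-\zeta MJ,
\]
and so
\[
\norm{\hat Q\Lambda}_2^2\le K\Big\{\frac{\norm{\Xi_2\Gamma_r}_2^2+\norm\zeta_2^2}{kb}+\frac{\norm{\Xi_2V_m}_2^2}k\Big\}.
\]
The right side has mean at most $K\{\tau_k+T\sigma_\zeta^2/(kb)\}$. Markov's inequality completes the proof.
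\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Condition on $\Gamma$. Write $W=\bX\bX^*$, $P=\hat P_k=UU^*$ and $Q=I-P$, with matrix entries taken in the basis $(e_i)$. By Lemma~\ref{lem:simple}, $\lambda_k(W)>\lambda_{k+1}(W)$ almost surely. The variable $\log F(W)$ is integrable. Indeed, $F(W)$ is at most $(\tr W)^k$ and at least the leading $k\times k$ minor of $W$, which is a non-zero polynomial in Gaussian variables.

Put $a_{ij}=\E(P_{ii}Q_{jj}-P_{ij}^2)$. We claim the exchange inequality
\begin{equation}\label{eq:exch}
c_i\,a_{ji}\le c_j\,a_{ij}\qquad(i<j).
\end{equation}
If $c_i=c_j$, it holds by symmetry. Otherwise let $A=e_i\otimes e_j+e_j\otimes e_i$ and $D=e_i\otimes e_i-e_j\otimes e_j$. Comparing traces and determinants on the span of $e_i,e_j$ shows that $e^{tA/2}Ce^{tA/2}$ is orthogonally equivalent to $e^{\epsilon D/2}Ce^{\epsilon D/2}$, where
\[
c_ie^\epsilon+c_je^{-\epsilon}=(c_i+c_j)\cosh t,\qquad\epsilon=\frac{t^2}2\,\frac{c_i+c_j}{c_i-c_j}+o(t^2).
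\]
The law of $F(W)$ depends on $C$ only through its eigenvalues. Using also $W\succeq PWP$, we get
\[
\E\log\frac{F(e^{\epsilon D/2}We^{\epsilon D/2})}{F(W)}=\E\log\frac{F(e^{tA/2}We^{tA/2})}{F(W)}\ge\E\log\det(U^*e^{tA}U).
\]
The logarithm on the left is bounded by $|\epsilon|$ and has derivative $P_{ii}-P_{jj}$ at $\epsilon=0$. So the left side equals $\epsilon(a_{ij}-a_{ji})+o(\epsilon)$. Averaged over $\pm t$, the right side equals
\[
\tfrac12t^2\,\E\tr(PAQA)+o(t^2)=\tfrac12t^2(a_{ij}+a_{ji})+o(t^2).
\]
Hence $(c_i+c_j)(a_{ij}-a_{ji})\ge(c_i-c_j)(a_{ij}+a_{ji})$, which is \eqref{eq:exch}.

Let $l_i=\sum_{j>i}c_j\E Q_{jj}$, so that $l_0=\E L_k$ and $l_r\le\tau_r$. We have $\sum_{j>i}P_{jj}\ge k-i$ and $\sum_{j\ne i}P_{ij}^2=P_{ii}Q_{ii}\le Q_{ii}$. Summing \eqref{eq:exch} over $j>i$ therefore gives
\[
(k-i-1)\,c_i\,\E Q_{ii}\le l_i .
\]
Since $l_{i-1}=l_i+c_i\E Q_{ii}$, the ratio $l_i/(k-i-1)$ is non-decreasing for $0\le i\le k-2$. Both inequalities follow.

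For sharpness we use the usual worst case for Gaussian sketches \citep[cf.][]{WittenCandes2015}. The case $r=0$ follows from $L_k\ge\tau_k$ with a flat spectrum, so let $r\ge1$. Take $\Gamma=I_k$ and $c_1=\dots=c_r=c$, followed by $q$ eigenvalues equal to $1/q$. Then $\tau_r=1$. As $q\to\infty$, $\bX^*\bX\to cG'G+I$, where $G$ is an $r\times k$ standard Gaussian matrix, and $L_k\to1+c\tr(cGG'+I)^{-1}$. As $c\to\infty$, the mean of this limit increases to $1+\E\tr(GG')^{-1}=1+r/(k-r-1)$.
\end{proof}

\end{document}
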